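\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sol}{Sol}

\title{Quasi-Isometric Rigidity of Polycyclic Approximate Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an approximate group is quasi-isometric to a unimodular connected soluble Lie group if and only if it is commensurable to an approximate subgroup of a polycyclic group. This extends the quasi-isometric rigidity of polycyclic groups to approximate groups. The stronger form of rigidity known for symmetric spaces of higher rank fails: an approximate group quasi-isometric to $\Sol$ need not be commensurable to a uniform approximate lattice in any locally compact group.
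\end{abstract}

\maketitle

\section{Introduction}

Finite approximate groups, in the sense of Tao \cite{Tao}, were classified by Breuillard, Green and Tao \cite{BGT} following work of Hrushovski \cite{Hru}. Infinite ones include all groups as well as the quasi-crystals of Meyer \cite{Meyer}. Bj\"orklund and Hartnick \cite{BH} began to study them as geometric objects, and Cordes, Hartnick and Toni\'c \cite{CHT} developed this into a general theory. A basic problem of that theory is quasi-isometric rigidity: given a space, find the approximate groups that are quasi-isometric to it. This was solved for symmetric spaces of higher rank in \cite{BH}, and for spaces of polynomial growth in \cite{CHT}.

For groups, the case of soluble Lie groups was the subject of a conjecture of Eskin, Fisher and Whyte \cite{EFW0}: a finitely generated group quasi-isometric to a polycyclic group is virtually polycyclic. They proved it for lattices in $\Sol$ \cite{EFW2}, Peng \cite{Peng} treated a class of metabelian groups, and the full conjecture was recently proved in \cite{OAI}. For approximate groups we know of no result on any unimodular soluble Lie group of exponential growth, even $\Sol$. In this article we treat all unimodular connected soluble Lie groups (Theorem \ref{thm:main}). We also show that the answer is not the one that the case of groups would suggest (Theorem \ref{thm:example}).
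\medbreak

An \emph{approximate subgroup} of a group is a symmetric subset $\La$ that contains the identity and satisfies $\La^2\subset F\La$ for a finite set $F$. We write $\La^\infty$ for the subgroup it generates, and we call $\La$ an \emph{approximate group} when the ambient group does not matter. Two subsets are \emph{commensurable} if each is covered by finitely many left translates of the other.

All abstract groups below are countable and carry a proper left-invariant metric. Connected Lie groups carry a left-invariant Riemannian metric. The metric induced on an approximate subgroup $\La$ is well defined up to coarse equivalence. We say that $\La$ is \emph{quasi-isometric} to a geodesic space $X$ if it is coarsely equivalent to $X$. In the language of \cite{CHT}, $X$ then represents the internal quasi-isometry type of $\La$. The definition in \cite{BH} is more restrictive: it asks that $\La^\infty$ be finitely generated and that $\La$ be quasi-isometric to $X$ for the word metric of $\La^\infty$. Our positive results are proved under the weaker hypothesis, and our counterexample satisfies the stronger one.

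Here is a source of examples. Let $R$ be a connected soluble Lie group, $\Gamma$ a lattice in $R$ and $N$ a closed connected normal subgroup. Lattices in $R$ are uniform \cite[Theorem 3.1]{Rag}, so there is a compact symmetric set $C\ni e$ with $R=\Gamma C$. We call
\[
\Gamma\cap NC
\]
a \emph{slab} around $N$. It is an approximate subgroup quasi-isometric to $N$ (Lemma \ref{lem:slab}). When $N$ is a direct factor of $R$, projecting a slab to $N$ is Meyer's cut-and-project construction.

Our first theorem says that there are no other examples.

\begin{theorem}\label{thm:main}
For an approximate group $\La$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\La$ is quasi-isometric to a unimodular connected soluble Lie group.
\item $\La$ is commensurable to an approximate subgroup that generates a polycyclic group.
\item There are an approximate subgroup $\Xi$ commensurable to $\La$, a lattice $\Gamma$ in a connected soluble Lie group, and an injective homomorphism $\Xi^\infty\to\Gamma$ under which $\Xi$ becomes commensurable to a slab.
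\end{enumerate}
\end{theorem}

We call $\La$ \emph{virtually polycyclic} if it satisfies (ii). Theorem \ref{thm:main} shows that this property is a quasi-isometry invariant of approximate groups. No algebraic assumption is made on $\La^\infty$ in (i). The main implication is (i)$\Rightarrow$(ii); the passage from (ii) to (iii) rests on a theorem of Machado \cite{Mac}. When $\La$ is a group we recover the recognition theorem of \cite{OAI}. The method also shows that the non-unimodular versions of $\Sol$ are not quasi-isometric to any approximate group (Corollary \ref{cor:nonunimodular}).
\medbreak

A \emph{uniform approximate lattice} is a uniformly discrete and relatively dense approximate subgroup of a locally compact group. For symmetric spaces, rigidity takes the following form.

\begin{theorem*}[Bj\"orklund--Hartnick \cite{BH}]
Let $L$ be the isometry group of a higher rank symmetric space of non-compact type. Suppose that $\La^\infty$ is finitely generated and that $\La$, with the word metric of $\La^\infty$, is quasi-isometric to $L$. Then there is a homomorphism $\La^\infty\to L$ with small kernel that maps $\La$ onto a uniform approximate lattice.
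\end{theorem*}

A finitely generated group quasi-isometric to $\Sol$ is virtually a lattice in $\Sol$ \cite{EFW2}, so one may expect a similar statement for $\Sol$. It is false, even if one allows an arbitrary target and passes to a commensurable approximate group. Call a homomorphism $\rho$ from $\La^\infty$ to a locally compact group $L$ a \emph{geometric representation} of $\La$ if $\La\cap\rho^{-1}(C)$ is finite for every compact $C\subset L$, and $L=\rho(\La)C_0$ for some compact $C_0$. The inclusion of a uniform approximate lattice is an example. Let $D_n$ be the group of positive diagonal $n\times n$ matrices of determinant $1$, so that $\Sol=\R^2\rtimes D_2$.

\begin{theorem}\label{thm:example}
Let $n\geq2$, let $A\leq D_n$ be a connected closed subgroup that fixes no coordinate vector, and let $G=\R^n\rtimes A$. There is an approximate subgroup $\La$ of a polycyclic group such that:
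\begin{enumerate}[(1)]
\item $\La$ is quasi-isometric to $G$, and this also holds for the word metric of $\La^\infty$;
\item no approximate group commensurable to $\La$ has a geometric representation.
\end{enumerate}
\end{theorem}

So slabs cannot be replaced by cut-and-project sets in Theorem \ref{thm:main}.

We end this introduction with an outline of the proofs. The geometric input for Theorem \ref{thm:main} is the uniform height theorem of \cite{OAI}, which we use as a black box. For $\Sol$ it goes back to \cite{EFW2}. In \cite{OAI} it is applied to a group, amenability is used to turn heights into a homomorphism, and Poincar\'e duality gives polycyclicity. For an approximate group the quasi-isometry constants are not uniform on $\La^\infty$, and heights are only additive up to an error that depends on the power of $\La$ considered. We therefore work directly with the set $\Theta$ of elements of bounded height. It is an approximate subgroup of polynomial growth, so by \cite{CHT} we may take it to generate a nilpotent group $P$. This group is usually much larger than $\Theta$, and need not be normalised by $\La$. The key step is to show, by a compactness argument on the subgroups of $P$, that $\La$ virtually normalises a finite-index subgroup of $P$. An argument in the style of Schur's theorem then concludes. The choice of $\Theta$ with minimal rank and the Schur-type argument are adapted from \cite[Section 6]{Mac}, where they are applied to approximate lattices inside a given soluble Lie group.

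For Theorem \ref{thm:example} we take a slab around $G$ in a larger group $R$ such that $R/G$ is not unimodular. Some left translates of the slab are then arbitrarily denser than the slab itself, and a count in F{\o}lner sets shows that this cannot happen for an approximate lattice.

\section{Preliminary results about commensurability}

A subset $X$ of a countable group lies in a bounded neighbourhood of $Y$ exactly when $X\subset YF$ for a finite set $F$. Taking inverses, we see that two symmetric subsets are commensurable if and only if they are at finite Hausdorff distance. In particular, an approximate subgroup is at finite Hausdorff distance from each of its powers, and commensurable approximate subgroups are coarsely equivalent.

The first two lemmas are standard; see \cite{Mac,CHT}.

\begin{lemma}\label{lem:subgroup}
Let $\La$ be an approximate subgroup that meets only finitely many left cosets of a subgroup $\Delta$. Then $\La^2\cap\Delta$ is an approximate subgroup commensurable to $\La$.
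\end{lemma}

\begin{proof}
Let $F\subset\La$ contain one point from each coset that meets $\La$. Then $\La\subset F(\La^2\cap\Delta)$. Both $\La^2\cap\Delta$ and its square lie in $\La^4$, which is covered by finitely many left translates of $\La$.
\end{proof}

We call $\La$ \emph{coarsely connected} if there is a finite set $S$ such that any two points of $\La$ are joined by a sequence $\lambda_0,\dots,\lambda_r$ in $\La$ with $\lambda_{i}^{-1}\lambda_{i+1}\in S$. This property is invariant under coarse equivalence, and it holds if $\La$ is quasi-isometric to a geodesic space.

\begin{lemma}\label{lem:fg}
Let $\Xi$ be an approximate subgroup commensurable to a coarsely connected one. Then $\Xi^\infty$ is generated by a finite subset of $\Xi$.
\end{lemma}

\begin{proof}
The set $\Xi$ is itself coarsely connected, say with respect to $S$. Joining each point of $\Xi$ to $e$ shows that $S\cap\Xi^2$ generates $\Xi^\infty$. Now write each element of this finite set as a product of two elements of $\Xi$.
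\end{proof}

\begin{lemma}\label{lem:slab}
A slab $\La=\Gamma\cap NC$ in $R$ is an approximate subgroup at finite Hausdorff distance from $N$. It is quasi-isometric to $N$, and $N$ is unimodular.
\end{lemma}

\begin{proof}
The set $NC=CN$ is symmetric, so $\La$ is symmetric. We have $\La\subset NC$ by definition, and $N\subset\La C$ because $R=\Gamma C$. Hence $\La^2\subset NC^2\subset\La C^3$, which gives $\La^2\subset\La(\Gamma\cap C^3)$. Inverting, we find that $\La$ is an approximate subgroup. The closed subgroups $\Gamma$ and $N$ are coarsely embedded in $R$, so $\La$ is coarsely equivalent to $N$. Finally, $R$ is unimodular since it has a lattice, and closed normal subgroups inherit unimodularity.
\end{proof}

We will also use the following fact from \cite[Sections 3.D and 4.F]{CdlH}. Among connected Lie groups, being amenable and unimodular is a quasi-isometry invariant. If $\La$ is quasi-isometric to such a group, then it satisfies F{\o}lner's condition: for every finite set $S$ there is a non-empty finite $E\subset\La$ with
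\begin{equation}\label{eq:folner}
|ES\cap\La|\leq2|E|.
\end{equation}

\section{Approximate subgroups of polycyclic groups}

This section contains the algebraic part of the proof of Theorem \ref{thm:main}. Call an approximate subgroup $\Theta$ \emph{reduced} if $P=\Theta^\infty$ is polycyclic and $\Theta$ meets infinitely many left cosets of every infinite-index subgroup of $P$.

\begin{lemma}\label{lem:reduced}
If $\Theta^\infty$ is polycyclic, then it contains a reduced approximate subgroup commensurable to $\Theta$.
\end{lemma}

\begin{proof}
Among the approximate subgroups of $\Theta^\infty$ commensurable to $\Theta$, choose $\Xi$ so that $P=\Xi^\infty$ has minimal Hirsch length. Suppose that $\Xi$ meets finitely many left cosets of $\Delta\leq P$. By Lemma \ref{lem:subgroup} and minimality, the group generated by $\Xi^2\cap\Delta$ has the same Hirsch length as $P$. So $\Delta$ has finite index in $P$.
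\end{proof}

The definition of a reduced approximate subgroup improves itself to a uniform statement.

\begin{lemma}\label{lem:uniform}
Let $\Theta$ be reduced and $P=\Theta^\infty$. For every $m$ there is $M$ with the following property: if $\Theta$ meets at most $m$ left cosets of a subgroup $\Delta\leq P$, then $[P:\Delta]\leq M$.
\end{lemma}

\begin{proof}
Otherwise there are such subgroups $\Delta_j$ with $[P:\Delta_j]>j$. As $P$ is countable, we may assume that their indicator functions converge pointwise. The limit is the indicator function of a subgroup $\Delta$. If $m+1$ elements of $\Theta$ lay in distinct left cosets of $\Delta$, they would lie in distinct left cosets of $\Delta_j$ for large $j$. So $\Theta$ meets at most $m$ left cosets of $\Delta$, and $\Delta$ has finite index in $P$. Since $\Delta$ is finitely generated, it is contained in $\Delta_j$ for all large $j$. This bounds $[P:\Delta_j]$, a contradiction.
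\end{proof}

The next proposition plays the role that the theorem of Schlichting and Bergman--Lenstra \cite{Sch,BL} has for uniformly commensurated subgroups. Note that its hypothesis concerns only $\Theta$, while its conclusion is about the whole group that $\Theta$ generates.

\begin{proposition}\label{prop:normaliser}
Let $\La$ and $\Theta$ be approximate subgroups of a group, with $\Theta$ reduced. Suppose that there is a finite set $F$ such that
\[
\lambda\Theta\lambda^{-1}\subset F\Theta\qquad\text{for all }\lambda\in\La .
\]
Then $\Theta^\infty$ has a finite-index subgroup $Q$ such that $\La$ meets only finitely many left cosets of the normaliser of $Q$.
\end{proposition}

\begin{proof}
Write $P=\Theta^\infty$ and $P_\lambda=P\cap\lambda^{-1}P\lambda$. For $\lambda\in\La$ the set $\Theta$ meets at most $|F|$ left cosets of $\lambda^{-1}P\lambda$. Since $\Theta\subset P$, it meets at most $|F|$ left cosets of $P_\lambda$. By Lemma \ref{lem:uniform} there is $M$ such that $[P:P_\lambda]\leq M$ for all $\lambda\in\La$.

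The finitely generated group $P$ has finitely many subgroups of each finite index. So the intersection $Q$ of its subgroups of index at most $M$ has finite index. For $\lambda\in\La$ we have $Q\leq P_\lambda$ and $\lambda P_\lambda\lambda^{-1}=P_{\lambda^{-1}}$. Therefore $\lambda Q\lambda^{-1}\leq P$, and
\[
[P:\lambda Q\lambda^{-1}]=[P:P_{\lambda^{-1}}]\,[P_\lambda:Q]\leq M\,[P:Q].
\]
Thus $\lambda Q\lambda^{-1}$ takes finitely many values as $\lambda$ ranges over $\La$, which is the assertion.
\end{proof}

We write $[x,y]=xyx^{-1}y^{-1}$. The following argument is that of \cite[Section 6]{Mac}.

\begin{proposition}\label{prop:schur}
Let $\La$ be a coarsely connected approximate subgroup that normalises a polycyclic subgroup $Q$. If the commutators $[\lambda,\lambda']$ with $\lambda,\lambda'\in\La$ lie in finitely many left cosets of $Q$, then $\La$ is virtually polycyclic.
\end{proposition}

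\begin{proof}
By Lemma \ref{lem:fg}, choose generators $s_1,\dots,s_r\in\La$ of $\La^\infty$. Let $Z\leq\La^\infty$ be the preimage of the centre of $\La^\infty Q/Q$. The map
\[
\lambda\longmapsto(\lambda s_i\lambda^{-1}Q)_{1\leq i\leq r}=([\lambda,s_i]s_iQ)_{1\leq i\leq r}
\]
takes finitely many values on $\La$, and each of its fibres lies in a left coset of $Z$. By Lemma \ref{lem:subgroup}, $\Xi=\La^2\cap Z$ is commensurable to $\La$. The group $\Xi^\infty$ is finitely generated by Lemma \ref{lem:fg}, and it is abelian modulo the polycyclic group $\Xi^\infty\cap Q$. So it is polycyclic.
\end{proof}

To describe virtually polycyclic approximate groups we use the following result.

\begin{theorem}[Machado {\cite[Proposition 1]{Mac}}]\label{thm:machado}
Let $\mathbf G$ be a Zariski-connected soluble real linear algebraic group, and let $\Xi\subset\mathbf G(\R)$ be an approximate subgroup generating a Zariski-dense subgroup. There are a closed connected normal subgroup $N$ of $\mathbf G(\R)$ and a compact set $C'$ with $\Xi\subset C'N$ and $N\subset C'\Xi$.
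\end{theorem}

\begin{proposition}\label{prop:slab}
A virtually polycyclic approximate group satisfies condition (iii) of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduced} we may assume that the approximate group $\La$ is reduced. By the theorem of Auslander and Swan \cite{Aus,Swan}, $P=\La^\infty$ embeds in some $\GL_d(\Z)$. Let $\mathbf G$ be the identity component of its Zariski closure. This is a soluble group defined over $\Q$. Let $R$ be the identity component of the Lie group $\mathbf G(\R)$. Then $P\cap R$ has finite index in $P$, so $\Xi=\La^2\cap R$ is commensurable to $\La$. As $\La$ is reduced, $\Xi^\infty$ has finite index in $P$. It is therefore Zariski-dense in $\mathbf G$.

A character of $\mathbf G$ defined over $\Q$ maps $\Xi^\infty$ to a subgroup of $\Q^\times$ with bounded denominators, hence into $\{\pm1\}$. By density and connectedness the character is trivial. The theorem of Borel and Harish-Chandra \cite{BHC} now shows that $\Gamma=R\cap\GL_d(\Z)$ is a lattice in $R$.

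Let $N\leq R$ be given by Theorem \ref{thm:machado}. Taking inverses, we see that $\Xi$ is at finite Hausdorff distance from $N$. The same is true of any slab $\Gamma\cap NC$. Both sets are symmetric and lie in the discrete group $\Gamma$, so they are commensurable.
\end{proof}

\section{Approximate groups quasi-isometric to soluble Lie groups}

In this section we prove Theorem \ref{thm:main}. We first state the two results on which the proof depends.

A simply connected Lie group $G$ is \emph{triangulable} if the adjoint representation of its Lie algebra $\mathfrak g$ is upper triangular in some real basis. Let $\mathfrak k$ be the common kernel of the diagonal entries and put $W=\mathfrak g/\mathfrak k$, with some norm. The quotient map integrates to a surjective Lipschitz homomorphism $\pi\colon G\to(W,+)$, the \emph{height map}. Its kernel is connected because $W$ is simply connected, and nilpotent by Engel's theorem.

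We say that $G$ has \emph{rigid heights} if there is a finite subgroup $\mathcal A\leq\GL(W)$ with the following property. For all $K$ and $C$ there is $B$ such that every $(K,C)$-quasi-isometry $F\colon G\to G$ satisfies
\begin{equation}\label{eq:height}
\|\pi F(g)-\pi F(e)-A_F\,\pi(g)\|\leq B\qquad(g\in G)
\end{equation}
for some $A_F\in\mathcal A$. Since $\pi$ is onto, $A_F$ is unique. It is unchanged when $F$ is moved by a bounded amount, and $A_{F\circ F'}=A_FA_{F'}$.

\begin{theorem}[Uniform bounded height, {\cite[Section 1.2]{OAI}}]\label{thm:height}
Every unimodular triangulable Lie group has rigid heights.
\end{theorem}

The second result is deduced in \cite{CHT} from \cite{Hru,BGT}. We state only the case that we need.

\begin{theorem}[Polynomial growth theorem, {\cite[Chapter 1]{CHT}}]\label{thm:growth}
If an approximate group $\Theta$ is quasi-isometric to a connected nilpotent Lie group, then $\Theta^{16}$ contains an approximate subgroup that is commensurable to $\Theta$ and generates a nilpotent group.
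\end{theorem}

In the next proposition $G$ is not assumed to be unimodular.

\begin{proposition}\label{prop:main}
Let $G$ be a triangulable Lie group with rigid heights. Every approximate group quasi-isometric to $G$ is virtually polycyclic.
\end{proposition}

\begin{proof}
Let $\varphi\colon\La\to G$ be a coarse equivalence with $\varphi(e)=e$, and let $\psi\colon G\to\La$ be a coarse inverse. Extend $\varphi$ to $\La^\infty$ by first sending each element to a nearest point of $\La$. For every $k\geq1$ this projection has bounded displacement on $\La^k$. So the restriction of $\varphi$ to $\La^k$ is a coarse equivalence, with coarse inverse $\psi$. Put
\[
h=\pi\circ\varphi\colon\La^\infty\to W .
\]

\begin{claim}\label{claim:additive}
After replacing $\La$ by a commensurable approximate subgroup contained in $\La^2$, we may assume that for every $k$ there is $B_k$ with
\begin{equation}\label{eq:additive}
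\|h(\gamma\lambda)-h(\gamma)-h(\lambda)\|\leq B_k\qquad(\gamma,\lambda\in\La^k).
\end{equation}
\end{claim}

To see this, we use the quasi-action of $\La$ on $G$, as in \cite{BH,CHT}. For $\gamma\in\La^\infty$ set $F_\gamma(g)=\varphi(\gamma\psi(g))$. If $\gamma\in\La^k$, left multiplication by $\gamma$ is an isometry of $\La^\infty$ that maps $\La^k$ into $\La^{2k}$. So there is $C_k$ such that, for all $\gamma,\lambda\in\La^k$ and $g,g'\in G$,
\begin{align}
d(F_\gamma g,F_\gamma g')&\leq C_k\qquad\text{whenever }d(g,g')\leq1,\label{eq:lip}\\
d(F_\gamma\varphi(\lambda),\varphi(\gamma\lambda))&\leq C_k .\label{eq:equiv}
\end{align}
Let $\gamma,\gamma'\in\La^k$. Applying \eqref{eq:equiv} with $k+1$ in place of $k$ and $\lambda=\gamma'\psi(g)$, we find that $F_\gamma F_{\gamma'}$ is within distance $C_{k+1}$ of $F_{\gamma\gamma'}$. Also $F_e$ is at bounded distance from the identity. As $G$ is geodesic, \eqref{eq:lip} shows that $F_\gamma$ and its coarse inverse $F_{\gamma^{-1}}$ are coarsely Lipschitz. Hence the maps $F_\gamma$ with $\gamma\in\La^k$ are quasi-isometries whose constants depend only on $k$.

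It follows that $\gamma\mapsto A_{F_\gamma}$ is a homomorphism from $\La^\infty$ to the finite group $\mathcal A$. Let $\Delta$ be its kernel. Take $\gamma\in\La^k\cap\Delta$ and $\lambda\in\La^k$, and apply \eqref{eq:height} to $F_\gamma$ at $g=\varphi(\lambda)$. By \eqref{eq:equiv}, the points $F_\gamma(g)$ and $F_\gamma(e)$ are within distance $C_k$ of $\varphi(\gamma\lambda)$ and $\varphi(\gamma)$ respectively. Since $\pi$ is Lipschitz, \eqref{eq:additive} holds for such $\gamma$ and $\lambda$. We now replace $\La$ by $\La^2\cap\Delta$, using Lemma \ref{lem:subgroup}. The map $\varphi$ is still a coarse equivalence on each power of the new $\La$. This proves Claim \ref{claim:additive}.
\medbreak

Call a subset of $\La^\infty$ \emph{horizontal} if it lies in some $\La^k$ and $h$ is bounded on it. Finite sets are horizontal. From \eqref{eq:additive} and $h(e)=0$ we obtain the following.
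\begin{enumerate}[(a)]
\item Finite unions, products and inverses of horizontal sets are horizontal.
\item If $X$ is horizontal, then so is $\bigcup_{\lambda\in\La}\lambda X\lambda^{-1}$.
\item For every $k$, the set $\{[\lambda,\lambda']:\lambda,\lambda'\in\La^k\}$ is horizontal.
\end{enumerate}

\begin{claim}\label{claim:kernel}
There is a reduced horizontal approximate subgroup $\Theta$ such that every horizontal set is covered by finitely many left translates of $\Theta$.
\end{claim}

Let $N=\ker\pi$. Choose $r$ such that every point of $G$ is within distance $r$ of $\varphi(\La)$. The set
\[
X_0=\{\lambda\in\La: d(\varphi(\lambda),N)\leq r\}
\]
is horizontal, and $N$ lies in the $r$-neighbourhood of $\varphi(X_0)$. Put $\Theta_0=X_0\cup X_0^{-1}$. This set is horizontal and symmetric, and contains $e$.

Now let $X\subset\La^k$ be horizontal. There is a compact set $C\subset G$ with $h(X)\subset\pi(C)$, and so $\varphi(X)\subset NC$. Thus $\varphi(X)$ lies in a bounded neighbourhood of $N$, and hence of $\varphi(\Theta_0)$. As $\varphi$ is a coarse equivalence on $\La^k$, the set $X$ lies in a bounded neighbourhood of $\Theta_0$. Applying this to $X^{-1}$ and inverting, we get $X\subset F\Theta_0$ for a finite set $F$.

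Taking $X=\Theta_0^2$ shows that $\Theta_0$ is an approximate subgroup. Taking $X=\Theta_0$ shows that $\varphi(\Theta_0)$ is at finite Hausdorff distance from $N$. The closed subgroup $N$ is coarsely embedded in $G$, so $\Theta_0$ is quasi-isometric to the connected nilpotent Lie group $N$. By Theorem \ref{thm:growth}, $\Theta_0^{16}$ contains an approximate subgroup commensurable to $\Theta_0$ that generates a nilpotent group. That group is finitely generated by Lemma \ref{lem:fg}, hence polycyclic. Lemma \ref{lem:reduced} then gives a reduced approximate subgroup $\Theta\subset\La^\infty$ commensurable to $\Theta_0$. We have $\Theta\subset F\Theta_0$ for a finite set $F\subset\La^\infty$, so $\Theta$ is horizontal by (a). This proves Claim \ref{claim:kernel}.
\medbreak

By (b) and Claim \ref{claim:kernel}, Proposition \ref{prop:normaliser} applies to $\La$ and $\Theta$. Let $Q\leq\Theta^\infty$ be the finite-index subgroup it provides, and let $\La_1$ be the set of elements of $\La^2$ that normalise $Q$. By Lemma \ref{lem:subgroup}, $\La_1$ is an approximate subgroup commensurable to $\La$, so it is coarsely connected. By (c) and Claim \ref{claim:kernel}, the commutators of elements of $\La_1$ lie in finitely many left translates of $\Theta$, hence in finitely many left cosets of $Q$. Proposition \ref{prop:schur} shows that $\La_1$ is virtually polycyclic, and therefore so is $\La$.
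\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). Every connected Lie group is quasi-isometric to a triangulable one \cite[Lemma 6.7]{Cor}. So $\La$ is quasi-isometric to a triangulable group $G$, and $G$ is unimodular by the fact recalled at the end of Section 2. Theorem \ref{thm:height} and Proposition \ref{prop:main} give (ii). The implication (ii)$\Rightarrow$(iii) is Proposition \ref{prop:slab}, and (iii)$\Rightarrow$(i) follows from Lemma \ref{lem:slab}.
\end{proof}

\section{Consequences of Theorem \ref{thm:main}}

Cordes, Hartnick and Toni\'c \cite[Chapter 1]{CHT} raise the problem of describing the spaces that are quasi-isometric to approximate groups. For unimodular soluble Lie groups, Theorem \ref{thm:main} and Lemma \ref{lem:slab} give the following description.

\begin{corollary}
A unimodular connected soluble Lie group is quasi-isometric to an approximate group if and only if it is quasi-isometric to a closed connected normal subgroup of a connected soluble Lie group that has a lattice.
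\end{corollary}

For $a,b>0$, let $\Sol(a,b)=\R^2\rtimes\R$, where $t\in\R$ acts by $\operatorname{diag}(e^{at},e^{-bt})$. Eskin, Fisher and Whyte \cite{EFW1} showed that no finitely generated group is quasi-isometric to $\Sol(a,b)$ when $a\neq b$. The same is true of approximate groups.

\begin{corollary}\label{cor:nonunimodular}
If $a\neq b$, then no approximate group is quasi-isometric to $\Sol(a,b)$.
\end{corollary}

\begin{proof}
The height map is the projection to $\R$. By \cite[Theorem 2.1]{EFW1}, a self quasi-isometry of $\Sol(a,b)$ permutes its level sets, up to an error that depends only on the quasi-isometry constants. By the time rigidity theorem of Farb and Mosher \cite[Section 5]{FM}, the induced map on heights is then uniformly close to an isometry of $\R$. So $\Sol(a,b)$ has rigid heights. By Proposition \ref{prop:main}, an approximate group quasi-isometric to it would be virtually polycyclic. By Theorem \ref{thm:main}, $\Sol(a,b)$ would then be quasi-isometric to a unimodular connected soluble Lie group. This is impossible, as $\Sol(a,b)$ is not unimodular.
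\end{proof}

Theorem \ref{thm:main} also has a consequence for genuine groups: it is enough to know the geometry of the coarse kernel of a homomorphism. Taking $H$ trivial below gives back the recognition theorem of \cite{OAI}.

\begin{corollary}
Let $f\colon\Gamma\to H$ be a homomorphism with dense image from a countable group to a connected locally compact group. Let $V$ be a compact symmetric neighbourhood of the identity in $H$. If the approximate subgroup $f^{-1}(V)$ is quasi-isometric to a unimodular connected soluble Lie group, then $\Gamma$ is virtually polycyclic.
\end{corollary}

\begin{proof}
Put $\La=f^{-1}(V)$. By Theorem \ref{thm:main} and Lemma \ref{lem:subgroup}, there are a polycyclic subgroup $P\leq\Gamma$ and a finite set $F\subset\Gamma$ with $\La\subset PF$. The set $f(\La)$ is dense in the interior of $V$. So finitely many cosets of the closed subgroup $\overline{f(P)}$ cover a non-empty open set. This subgroup is therefore open, and equal to $H$. It follows that $H=f(P)V$, whence $\Gamma=P\La=PF$.
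\end{proof}

\section{Slabs that are not approximate lattices}

We now prove Theorem \ref{thm:example}. The lattice used below appears in Haefliger's examples of Lie foliations transverse to the affine group of the line; see \cite{Ghys}.

Let $\mathbb K$ be a totally real number field of degree $n+1$. Let $\mathcal O$ be its ring of integers and $U$ its group of totally positive units. By Dirichlet's unit theorem, the real embeddings of $\mathbb K$ realise $\Gamma=\mathcal O\rtimes U$ as a lattice in
\[
R=\R^{n+1}\rtimes D_{n+1}.
\]
We write $\tau\colon\mathbb K\to\R$ for the last embedding. We view $G=\R^n\rtimes A$ as a subgroup of $R$ by giving vectors a last coordinate $0$ and matrices a last entry $1$. It is a closed normal subgroup, and
\[
R/G=\R\rtimes(D_{n+1}/A),
\]
where $D_{n+1}/A$ acts on $\R$ through the last diagonal entry. Let $\La=\Gamma\cap GC$ be a slab around $G$. For $G=\Sol$ this is an approximate subgroup of a group $\Z^3\rtimes\Z^2$.

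Call a subset of $\Gamma$ \emph{narrow} if its image in $R/G$ is relatively compact. Products and inverses of narrow sets are narrow, and so is any subset of $\Gamma$ commensurable to $\La$. A narrow set lies in a bounded neighbourhood of $G$, hence of $\La$. Applying this to its inverse, we see that it is covered by finitely many left translates of $\La$.

\begin{proposition}\label{prop:dense}
Let $\Xi\subset\Gamma$ be an approximate subgroup commensurable to $\La$. There is a narrow set $\Omega\subset\Xi^\infty$ with the following property. For every $M$ there are $\delta,g_1,\dots,g_M\in\Xi^\infty$ such that $\Xi g_1,\dots,\Xi g_M$ are pairwise disjoint subsets of $\delta\Omega$.
\end{proposition}

\begin{proof}
The set $\Xi$ is at finite Hausdorff distance from $G$, and $A$ is not compact. So $\Xi$ contains an element $\gamma=(v,u)$ with $u\neq1$. Since $\tau$ is injective, we may assume that $\tau(u)>1$, after inverting $\gamma$ if necessary. In $R/G$, the image of $\gamma$ is conjugate by a translation to $(0,uA)$, and
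\[
(0,uA)^{-j}\,(t,aA)\,(0,uA)^{j}=(\tau(u)^{-j}t,aA).
\]
It follows that $\Omega_1=\bigcup_{j\geq0}\gamma^{-j}\Xi\gamma^j$ is narrow.

The set $Y=\{y\in\mathcal O:|\tau(y)|\leq1\}$ is narrow, and it is infinite because $\tau(\mathcal O)$ is dense in $\R$. Put $\Omega=\Omega_1(Y\cap\Xi^\infty)$. Two distinct points of $Y$ lie in the same left translate of $\Xi$, so $\Xi^\infty$ contains a non-zero element $x$ of $\mathcal O$. Now $\tau(x)\neq0$ and $\Xi^2$ is narrow. So, replacing $x$ by a large multiple, we may assume that no non-zero multiple of $x$ lies in $\Xi^2$. Writing $x_i\in\mathcal O$ for $i$ times $x$, we find that the sets $\Xi x_i$ are pairwise disjoint.

Given $M$, choose $j\geq0$ so large that $\gamma^{-j}x_i\gamma^j=u^{-j}x_i$ belongs to $Y$ for $1\leq i\leq M$. Then
\[
\Xi x_i\gamma^j=\gamma^j(\gamma^{-j}\Xi\gamma^j)(\gamma^{-j}x_i\gamma^j)\subset\gamma^j\Omega .
\]
We can take $\delta=\gamma^j$ and $g_i=x_i\gamma^j$.
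\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemma \ref{lem:slab}, $\La$ is quasi-isometric to $G$. We check that the same holds for word metrics. In both $G$ and $R$, the distance from $e$ to $(v,a)$ is comparable to
\[
\log(1+\|v\|)+\|\log a\|,
\]
up to additive and multiplicative constants. The lower bound holds because matrix entries grow at most exponentially with word length. The upper bound holds because each coordinate axis is contracted by some element of $A$, respectively of $D_{n+1}$. So $G$ is quasi-isometrically embedded in $R$, and $\La$ is quasi-isometric to $G$ for a word metric $d_\Gamma$ of $\Gamma$.

In particular, two points $\lambda,\lambda'\in\La$ are joined by a sequence in $\La$ with $O(1+d_\Gamma(\lambda,\lambda'))$ steps, all taken from a fixed finite subset of $\La^2$. On $\La$, the word metric of $\La^\infty$ is therefore bounded by a multiple of $d_\Gamma$. The reverse bound holds for any finitely generated subgroup of $\Gamma$. This proves (1).

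For (2), suppose that an approximate group $\Xi$ commensurable to $\La$ has a geometric representation $\rho\colon\Xi^\infty\to L$. Replacing $\Xi$ by $\Xi^2\cap\La^\infty$ and restricting $\rho$, we may assume that $\Xi\subset\Gamma$ (Lemma \ref{lem:subgroup}). Every narrow set $X\subset\Xi^\infty$ is covered by finitely many left translates of $\Xi$ by elements of $\Xi^\infty$. So $X\cap\rho^{-1}(C')$ is finite for every compact $C'\subset L$.

Write $L=\rho(\Xi)C_0$ with $C_0$ compact, and choose a map $p\colon\Xi^\infty\to\Xi$ such that $\rho(y)\in\rho(p(y))C_0$ for all $y$. Let $\Omega$ be given by Proposition \ref{prop:dense}, and put
\[
c=\bigl|\Omega^{-1}\Omega\cap\rho^{-1}(C_0^{-1}C_0)\bigr|<\infty .
\]
If $y,y'\in\delta\Omega$ and $p(y)=p(y')$, then $y^{-1}y'$ belongs to the set counted by $c$. Thus $p$ is at most $c$-to-one on $\delta\Omega$, for every $\delta\in\Xi^\infty$.

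Take $M>2c$, and let $\delta,g_1,\dots,g_M$ be as in Proposition \ref{prop:dense}. For $\xi\in\Xi$, the element $\xi^{-1}p(\xi g_i)$ lies in the finite set
\[
S=\Xi^2\cap\bigcup_{i=1}^M\rho^{-1}\bigl(\rho(g_i)C_0^{-1}\bigr).
\]
So for every finite $E\subset\Xi$, the map $p$ sends the disjoint sets $Eg_1,\dots,Eg_M\subset\delta\Omega$ into $ES\cap\Xi$. Hence
\[
M|E|\leq c\,|ES\cap\Xi| .
\]
But $\Xi$ is quasi-isometric to the amenable unimodular group $G$, so $E$ can be chosen as in \eqref{eq:folner}. This gives $M\leq2c$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aus} L.~Auslander. On a problem of Philip Hall. \emph{Ann. of Math.}, 86:112--116, 1967.

\bibitem{BL} G.~M. Bergman and H.~W. Lenstra. Subgroups close to normal subgroups. \emph{J. Algebra}, 127:80--97, 1989.

\bibitem{BH} M.~Bj\"orklund and T.~Hartnick. Approximate lattices. \emph{Duke Math. J.}, 167:2903--2964, 2018.

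\bibitem{BHC} A.~Borel and Harish-Chandra. Arithmetic subgroups of algebraic groups. \emph{Ann. of Math.}, 75:485--535, 1962.

\bibitem{BGT} E.~Breuillard, B.~Green and T.~Tao. The structure of approximate groups. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 116:115--221, 2012.

\bibitem{CHT} M.~Cordes, T.~Hartnick and V.~Toni\'c. \emph{Foundations of geometric approximate group theory}. With an appendix by S.~Machado. arXiv:2012.15303.

\bibitem{Cor} Y.~de Cornulier. Dimension of asymptotic cones of Lie groups. \emph{J. Topol.}, 1:342--361, 2008.

\bibitem{CdlH} Y.~Cornulier and P.~de la Harpe. \emph{Metric geometry of locally compact groups}. EMS Tracts in Mathematics 25, 2016.

\bibitem{EFW0} A.~Eskin, D.~Fisher and K.~Whyte. Quasi-isometries and rigidity of solvable groups. \emph{Pure Appl. Math. Q.}, 3:927--947, 2007.

\bibitem{EFW1} A.~Eskin, D.~Fisher and K.~Whyte. Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs. \emph{Ann. of Math.}, 176:221--260, 2012.

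\bibitem{EFW2} A.~Eskin, D.~Fisher and K.~Whyte. Coarse differentiation of quasi-isometries II: Rigidity for Sol and lamplighter groups. \emph{Ann. of Math.}, 177:869--910, 2013.

\bibitem{FM} B.~Farb and L.~Mosher. On the asymptotic geometry of abelian-by-cyclic groups. \emph{Acta Math.}, 184:145--202, 2000.

\bibitem{Ghys} \'E.~Ghys. Riemannian foliations: examples and problems. Appendix E in P.~Molino, \emph{Riemannian foliations}. Birkh\"auser, 1988.

\bibitem{Hru} E.~Hrushovski. Stable group theory and approximate subgroups. \emph{J. Amer. Math. Soc.}, 25:189--243, 2012.

\bibitem{Mac} S.~Machado. Infinite approximate subgroups of soluble Lie groups. arXiv:1909.12151v1, 2019.

\bibitem{Meyer} Y.~Meyer. \emph{Algebraic numbers and harmonic analysis}. North-Holland, 1972.

\bibitem{OAI} OpenAI. Quasi-isometric recognition of virtually polycyclic groups. Preprint, 24 September 2026. \url{https://github.com/openai/math}.

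\bibitem{Peng} I.~Peng. Coarse differentiation and quasi-isometries of a class of solvable Lie groups I, II. \emph{Geom. Topol.}, 15:1883--1925 and 1927--1981, 2011.

\bibitem{Rag} M.~S. Raghunathan. \emph{Discrete subgroups of Lie groups}. Springer, 1972.

\bibitem{Sch} G.~Schlichting. Operationen mit periodischen Stabilisatoren. \emph{Arch. Math.}, 34:97--99, 1980.

\bibitem{Swan} R.~G. Swan. Representations of polycyclic groups. \emph{Proc. Amer. Math. Soc.}, 18:573--574, 1967.

\bibitem{Tao} T.~Tao. Product set estimates for non-commutative groups. \emph{Combinatorica}, 28:547--594, 2008.

\end{thebibliography}

\end{document}
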